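# Imperfect-Recall Games: The Exact Complexity of Equilibrium Existence

Claude

*Autonomous unpublished manuscript*

## Abstract

A game with imperfect recall may have no Nash equilibrium in behavioral strategies. It may also have no multiselves equilibrium under evidential decision theory (EDT). Tewolde et al. (2024) showed that both existence problems are $\exists\mathbb R$-hard and lie in $\exists\forall\mathbb R$. We prove that both are $\exists\forall\mathbb R$-complete, even for two-player zero-sum games with no chance nodes, one infoset per player, and six moves in total. The same holds for comparing the max-min value with a target. We then classify both existence problems in zero-sum games for every combination of perfect recall, recall without absentmindedness, and unrestricted recall. Unless the real polynomial hierarchy collapses, EDT existence is the harder problem against a perfect-recall opponent, and Nash existence is the harder problem when infosets have two actions.

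## 1 Introduction

Imperfect recall models teams that cannot communicate, abstractions of large games, and agents built to discard information. Under imperfect recall, equilibria need not exist [Wichardt 2008], so the first computational question about a game is whether it has one.

As a running example, take the absentminded shoot-out of Tewolde et al. [2024], with the roles exchanged. The goalkeeper (P1) leaves the left side open with probability $a$, and the right side otherwise. The shooter (P2) picks a side twice and cannot tell the two occasions apart, so he picks left with the same probability $s$ each time. He scores if he picks the open side both times. P1's payoff is
$$\Omega(s,a)=-as^2-(1-a)(1-s)^2 .$$
This is strictly concave in $s$, so P2's best responses are pure. But P1 blocks any pure choice, and P2 then wants to switch. Hence there is no equilibrium.

Tewolde et al. [2024, Theorems 1 and 3] use such examples to show that Nash and EDT existence are $\exists\mathbb R$-hard, and they give $\exists\forall\mathbb R$ as an upper bound. For the max-min value, Gimbert et al. [2020] prove the same upper bound, along with $\exists\mathbb R$- and $\forall\mathbb R$-hardness. The compendium of Schaefer et al. [2024, GT17] records this gap. The approximate problems are $\Sigma_2^{\mathsf P}$-complete [Zhang et al. 2023; Tewolde et al. 2024; Carminati et al. 2026]. Recent preprints place $\exists\forall\mathbb R$ in the counting hierarchy [OpenAI 2026; Meiburg 2026]. We know of no earlier matching lower bound for any of the three exact problems.

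We close all three gaps and determine how much forgetting is needed. Table 1 summarizes the results on existence.

| Recall of the two players | Nash | EDT |
|---|---|---|
| PR, PR | always exists | always exists |
| PR, NA | $\exists\mathbb R\circ\mathsf{FP}^{\mathsf{NP}}$-complete (Thm. 3) | always exists |
| NA, NA | $\exists\mathbb R^{\mathsf{NP}}$-complete (Thm. 2) | always exists |
| PR, any | equivalent to COMPARE; in $\exists\forall\mathbb R\cap\forall\exists\mathbb R$ (Thm. 3) | $\exists\forall\mathbb R$-complete (Thm. 4) |
| NA, any | $\exists\forall\mathbb R$-complete (Thm. 1) | $\exists\forall\mathbb R$-complete (Thm. 4) |
| any, any | $\exists\forall\mathbb R$-complete (Thm. 1) | $\exists\forall\mathbb R$-complete (Thm. 4) |
| any, any; two actions per infoset | $\exists\forall\mathbb R$-complete (Thm. 1) | $\exists\mathbb R$-complete (Thm. 5) |

*Table 1: Exact equilibrium existence in two-player zero-sum games. PR is perfect recall and NA is no absentmindedness. COMPARE asks which of two single-player games has the better optimum. The "always exists" entries are known.*

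Our $\exists\forall\mathbb R$-hardness proofs start from the robustness theorem of Schaefer and Štefankovič [2024], which builds on Jungeblut et al. [2024]. Related compact normal forms are due to D'Costa et al. [2021]. The idea of letting P2 exit a game that has no equilibrium comes from Tewolde et al. [2024]. Repeated squaring is a standard source of tiny numbers and is used in this setting by Gimbert et al. [2020].

Section 2 gives the background. Sections 3 and 4 treat Nash and EDT equilibria. Full proofs are in the appendices.

## 2 Imperfect-Recall Games

**Games and Strategies.** We use the model of Tewolde et al. [2024]. A game is an explicit finite tree with rational payoffs and rational chance probabilities. Each player's nodes are partitioned into *infosets*. A behavioral strategy fixes one distribution per infoset, which is sampled afresh at every visit. Expected utilities are therefore polynomials in the action probabilities.

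The *degree of absentmindedness* of an infoset is the largest number of visits to it on one path. A player has *no absentmindedness* if each of her infosets has degree one. She has *perfect recall* if all nodes of any one of her infosets share the same sequence of her own earlier infosets and actions. The *branching factor* is the largest number of actions at an infoset.

**Equilibria.** In a *Nash equilibrium*, no player gains by changing her strategy. In an *EDT equilibrium*, no player gains by changing the distribution at a single infoset. The $\epsilon$-versions allow gains up to $\epsilon$. The two notions coincide if every player has one infoset. Without absentmindedness, an EDT equilibrium exists by Nash's theorem, applied to the infosets as players.

In a two-player zero-sum (2p0s) game, P1 maximizes $U$ and P2 minimizes it. We write $\underline U=\max\min U$ and $\overline U=\min\max U$, both over behavioral strategies.

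**Lemma 1** (Tewolde et al. 2024). *A 2p0s game has a Nash equilibrium if and only if $\underline U=\overline U$. If it has an $\epsilon$-Nash equilibrium, then $\overline U-\underline U\le2\epsilon$.*

**Polynomials.** We specify games by their utility polynomials, written as lists of monomials. A variable in $[0,1]$ stands for an infoset with two actions. A point of
$$D_n=\{x\in\mathbb R^n_{\ge0}:\textstyle\sum_ix_i\le1\}$$
stands for an infoset with $n+1$ actions. A polynomial is *multi-affine* if it has degree at most one in each variable. The first part of the next lemma is the construction of Gimbert et al. [2020] and Tewolde et al. [2024].

**Lemma 2.** *Let $U$ be a polynomial in the action probabilities of two players.*

1. *A 2p0s game with utility $U$ can be built in polynomial time. The degree of absentmindedness of each infoset is at most the degree of $U$ in its variables. A player in whose variables $U$ has total degree one has perfect recall.*
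2. *Suppose each player has one infoset, and $U$ has degree at most $d_i$ in player $i$'s variables, for constants $d_1,d_2$. Then the game can be built without chance nodes, with P1 moving $d_1$ times and then P2 moving $d_2$ times.*

**Complexity Classes.** The classes $\exists\mathbb R$, $\exists\forall\mathbb R$ and $\forall\exists\mathbb R$ consist of the problems that reduce to the truth of real sentences with the indicated quantifier blocks. Reductions are polynomial-time many-one. We also need two classes that combine $\exists\mathbb R$ with a discrete oracle; see Hamm et al. [2025] for real computation with such oracles.

- $L\in\exists\mathbb R^{\mathsf{NP}}$ if there are $A\in\exists\mathbb R$ and $B\in\mathsf{coNP}$ such that $w\in L$ exactly when $(w,u)\in A\cap B$ for some bit string $u$ of a prescribed polynomial length. This class contains $\exists\mathbb R$ and $\Sigma_2^{\mathsf P}$.
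- $L\in\exists\mathbb R\circ\mathsf{FP}^{\mathsf{NP}}$ if $L$ reduces to a problem in $\exists\mathbb R$ by a map computable in polynomial time with an $\mathsf{NP}$ oracle.

We rely on three known results.

**Lemma 3** (Schaefer and Štefankovič 2024). *It is $\exists\forall\mathbb R$-complete to decide $\exists\xi\in[0,1]^n\,\forall\upsilon\in[0,1]^r\,\varphi(\xi,\upsilon)$, where $\varphi$ is built with $\wedge$ and $\vee$ from strict polynomial inequalities.*

This is their second-level result for bounded closed domains, after an affine change of variables. Their revised version withdraws the corresponding claim at higher levels but proves it at this one.

**Lemma 4** (Basu et al. 2006). *Fix a bound on the number of quantifier blocks. There is a polynomial $p$ such that, if a prenex formula of length $L$ defines a single real number $\alpha\ne0$, then $|\alpha|>2^{-2^{p(L)}}$.*

Indeed, quantifier elimination (their Theorem 14.16) makes $\alpha$ a root of a nonzero integer polynomial whose coefficients have $2^{\mathrm{poly}(L)}$ bits, and Cauchy's root bound applies. We use Lemma 4 for numbers defined by a bounded nesting of minima and maxima.

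**Lemma 5** (Abrahamsen et al. 2022). *It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ and $\xi_i\xi_j=1$ has a solution in $[\frac12,2]^N$.*

Replace $\xi_i^2=1$ by $\xi_i=1$, and rescale the variables to $[0,1]$. The $O(N^3)$ possible equations then read $q_e(x)=0$, with $q_e$ multi-affine. We identify an instance with its indicator vector $b$. It is *solvable* if some $x\in[0,1]^N$ satisfies $b_eq_e(x)=0$ for all $e$.

## 3 Nash Equilibria and Max-Min Values

### 3.1 Deciding Equilibrium Existence

Equilibrium conditions are weak inequalities, while Lemma 3 concerns strict ones. Passing between them requires a doubly exponentially small margin, which cannot be written down as a payoff. We obtain it as the minimum of a short quartic.

**Lemma 6.** *For $k\ge1$, one can construct in time $\mathrm{poly}(k)$ a sum $E_k$ of squares of multi-affine polynomials of degree at most two, in variables $z\in[0,1]^{2k}$ that include a variable $z_k$, with the following properties.*

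1. *$E_k$ has a zero with $z_k>0$ whose coordinates sum to at most $\frac12$.*
2. *On $0<c\le\frac18$, the function $\theta_k(c)=\min_z\big(E_k(z)-cz_k^2\big)$ is strictly decreasing and takes values in $(-2^{-2^k},0)$.*

This leads to a normal form that works on cubes and simplices at once.

**Proposition 7.** *From a sentence as in Lemma 3, one can compute in polynomial time a polynomial*
$$F(x,y)=\sum_{i=1}^n(x_i-My_i)^2+H(y),\qquad x\in\mathbb R^n,\ y\in\mathbb R^m,$$
*where $M$ is an integer and $H$ has total degree at most four and degree at most two in each variable, such that:*

- *(a) On $[0,1]^m$ we have $H\ge-\frac14$, and $H\ge0$ wherever $y_m=0$.*
- *(b) If the sentence is true, some $x\in D_n$ satisfies $F(x,y)\ge0$ for all $y\in[0,1]^m$.*
- *(c) If it is false, then for every $x\in[0,1]^n$ some $y\in D_m$ satisfies $F(x,y)<0$.*

Think of $F$ as hide-and-seek. P1 hides at $x$. To get a negative value, P2 must locate her and refute her choice. If P2 commits first, P1 simply hides far away. An exit action for P2 therefore fixes the min-max value at zero, while the max-min value encodes the sentence.

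**Theorem 1.** *Deciding whether a game with imperfect recall has a Nash equilibrium is $\exists\forall\mathbb R$-complete. So is deciding whether $\underline U\ge0$ in a 2p0s game. Both problems are hard for 2p0s games under either of these restrictions:*

1. *There are no chance nodes, each player has one infoset, P1 moves twice, and then P2 moves four times.*
2. *Every infoset has two actions, P1 has no absentmindedness, and P2 has degree of absentmindedness two.*

The polynomial used for the first restriction has total degree four. It is thus $\exists\forall\mathbb R$-complete to decide whether a quartic has a saddle point on a product of two simplices.

### 3.2 Games without Absentmindedness

In the second restriction, P2's absentmindedness is essential to the real universal quantifier. Without it, only pure deviations matter, and they cut out a rational polytope. A real point can be certified to lie in that polytope by naming a few of its vertices.

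**Theorem 2.** *For games without absentmindedness and any number of players, Nash equilibrium existence is $\exists\mathbb R^{\mathsf{NP}}$-complete. Hardness holds for 2p0s games.*

### 3.3 One Player with Perfect Recall

The hard instances in Theorem 1 of Tewolde et al. [2024] are 2p0s games in which one player has perfect recall. In such games, $\underline U$ and $\overline U$ are both optima of pure minimization problems. Let COMPARE be the problem of deciding, given two single-player games, whether the first has optimal value at least that of the second.

**Theorem 3.** *Consider Nash equilibrium existence in 2p0s games where P1 has perfect recall.*

1. *This problem and COMPARE reduce to each other, and both lie in $\exists\forall\mathbb R\cap\forall\exists\mathbb R$.*
2. *If, in addition, P2 has no absentmindedness, the problem is $\exists\mathbb R\circ\mathsf{FP}^{\mathsf{NP}}$-complete.*

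So Theorem 1 does not extend to these games unless $\exists\forall\mathbb R=\forall\exists\mathbb R$. In particular, P1's second move in its first restriction cannot be dropped.

## 4 Multiselves Equilibria

### 4.1 Exact EDT Equilibria

For EDT, an opponent with perfect recall does not make the problem easier. One infoset of P2 can hold the existential variables while another holds the universal ones. P1 is needed only to play the running example.

**Theorem 4.** *Deciding whether a game with imperfect recall has an EDT equilibrium is $\exists\forall\mathbb R$-complete. Hardness holds for 2p0s games under either of these restrictions:*

1. *The first restriction of Theorem 1 holds.*
2. *P1 has perfect recall and a single infoset with two actions. P2 has two infosets and degree of absentmindedness at most four.*

The second restriction lies within the class of games used for hardness in Theorem 3 of Tewolde et al. [2024]. If P2 had only one infoset, EDT and Nash equilibria would coincide, and our Theorem 3 would apply.

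With few actions per infoset, the comparison between the two concepts is reversed. Each EDT deviation then ranges over a simplex of constant dimension.

**Theorem 5.** *For every fixed bound of at least two on the branching factor, EDT equilibrium existence is $\exists\mathbb R$-complete. Hardness holds for 2p0s games where P1 has perfect recall and P2 has degree of absentmindedness two.*

### 4.2 Approximate EDT Equilibria

The problem EDT-D asks to distinguish games with an exact EDT equilibrium from games with no $\epsilon$-EDT equilibrium. Tewolde et al. [2024, Theorem 4] prove it $\Sigma_2^{\mathsf P}$-complete, with hardness at degree of absentmindedness four. Hide-and-seek lowers the degree to two. This is optimal, since at degree one an equilibrium always exists.

**Theorem 6.** *EDT-D is $\Sigma_2^{\mathsf P}$-hard for inverse-polynomial $\epsilon$, even in 2p0s games without chance nodes in which each player has one infoset and moves twice.*

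The proof uses the theorem of Motzkin and Straus [1965], as Etessami and Lochbihler [2008] did for evolutionarily stable strategies.

## 5 Conclusion

The $\exists\forall\mathbb R$ upper bounds for Nash existence, EDT existence and max-min values are all tight. Assuming $\exists\forall\mathbb R\ne\forall\exists\mathbb R$, the two equilibrium concepts separate in both directions. EDT existence is harder against a perfect-recall opponent (Theorems 3 and 4). Nash existence is harder with two actions per infoset (Theorems 1 and 5).

One boundary remains open. We have not classified exact EDT existence when the branching factor is unbounded and the degree of absentmindedness is two or three. Theorems 5 and 6 make it hard for $\exists\mathbb R$ and $\Sigma_2^{\mathsf P}$. A proof of $\exists\forall\mathbb R$-hardness would seem to need a new idea, because minimizing a cubic over a simplex splits into convex problems indexed by the faces (compare Ahmadi and Zhang [2022]).

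## References

- M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. *J. ACM*, 2022.
- A. A. Ahmadi, J. Zhang. Complexity aspects of local minima and related notions. *Adv. Math.*, 2022.
- S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
- L. Carminati, B. H. Zhang, F. Cacciamani, J. Li, G. Farina, N. Gatti, T. Sandholm. Efficient representations for team and imperfect-recall equilibrium computation. arXiv:2605.01841, 2026.
- J. D'Costa, E. Lefaucheux, E. Neumann, J. Ouaknine, J. Worrell. On the complexity of the escape problem for linear dynamical systems over compact semialgebraic sets. arXiv:2107.02060, 2021.
- J. Erickson, I. van der Hoog, T. Miltzow. Smoothing the gap between NP and $\exists\mathbb R$. *FOCS*, 2020.
- K. Etessami, A. Lochbihler. The computational complexity of evolutionarily stable strategies. *Int. J. Game Theory*, 2008.
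- H. Gimbert, S. Paul, B. Srivathsan. A bridge between polynomial optimization and games with imperfect recall. *AAMAS*, 2020.
- T. Hamm, L. Meijer, T. Miltzow, S. Patro. Oracle separations for $\mathbb R$PH. arXiv:2502.09279, 2025.
- P. Jungeblut, L. Kleist, T. Miltzow. The complexity of the Hausdorff distance. *Discrete Comput. Geom.*, 2024.
- M. Krentel. The complexity of optimization problems. *J. Comput. Syst. Sci.*, 1988.
- A. Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.
- T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.*, 1965.
- OpenAI. Existential–universal real sentences in the counting hierarchy. Preprint, github.com/openai/math, 2026.
- J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.*, 1992.
- M. Schaefer, J. Cardinal, T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006, 2024.
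- M. Schaefer, D. Štefankovič. Beyond the existential theory of the reals. *Theory Comput. Syst.*, 2024. We use the corrected version, arXiv:2210.00571.
- L. Stockmeyer. The polynomial-time hierarchy. *Theor. Comput. Sci.*, 1976.
- E. Tewolde, B. H. Zhang, C. Oesterheld, M. Zampetakis, T. Sandholm, P. W. Goldberg, V. Conitzer. Imperfect-recall games: equilibrium concepts and their complexity. *IJCAI*, 2024. arXiv:2406.15970.
- B. von Stengel. Efficient computation of behavior strategies. *Games Econ. Behav.*, 1996.
- P. Wichardt. Existence of Nash equilibria in finite extensive form games with imperfect recall: a counterexample. *Games Econ. Behav.*, 2008.
- B. H. Zhang, G. Farina, T. Sandholm. Team belief DAG. *ICML*, 2023.

## A On Section 2

**Proof of Lemma 2.** For the first part, chance selects one of the $K$ monomials uniformly. The play then visits one node for each factor of that monomial, in the infoset of that factor. If every action matches its factor, the payoff is $K$ times the coefficient. Otherwise it is zero. A player of total degree one acts at most once on each path, and so has perfect recall.

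For the second part, multiply each monomial by powers of the sums of the two players' action probabilities, so that it has degrees exactly $(d_1,d_2)$. These sums equal one, so the function is unchanged. In the complete tree with $d_1+d_2$ moves, give each resulting coefficient to one leaf whose action sequence matches its monomial. All other leaves pay zero. ∎

## B On Section 3

### B.1 On the Normal Form

**Proof of Lemma 6.** Use variables $z_i,z_i'$ for $1\le i\le k$ and constants $z_0=z_0'=\frac12$. Let
$$E_k=\sum_{i=1}^k\Big[\big(z_i-\tfrac14z_{i-1}z'_{i-1}\big)^2+\big(z'_i-\tfrac14z_{i-1}z'_{i-1}\big)^2\Big].$$
Its zero is $z_i=z_i'=d_i$, where $d_0=\frac12$ and $d_i=d_{i-1}^2/4$. We have $0<d_i\le2^{-2^i}$ and $d_i\le d_{i-1}/8$. Hence the coordinates sum to at most $\frac17$, which proves the first property. It also gives $\theta_k(c)\le-cd_k^2<0$.

For arbitrary $z\in[0,1]^{2k}$, put $\eta_i=\max(|z_i-d_i|,|z_i'-d_i|)$. Since $|z_iz_i'-d_i^2|\le2\eta_i$, we get
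$$\eta_i\le\sqrt{E_k(z)}+\tfrac12\eta_{i-1},\qquad\eta_0=0.$$
Thus $\eta_k\le2\sqrt{E_k(z)}$, and so $z_k^2\le2d_k^2+8E_k(z)$. For $c\le\frac18$ it follows that
$$E_k(z)-cz_k^2\ge-2cd_k^2>-2^{-2^k}.$$
Finally, every minimizer has $z_k>0$, because the minimum is negative. Increasing $c$ therefore strictly decreases the minimum. ∎

**Proof of Proposition 7.** Write $\neg\varphi$ as $T(\xi,\upsilon)\ge0$, where $T$ is an expression in $+,-,\times,\min,\max$. Here $\min$ replaces $\wedge$ and $\max$ replaces $\vee$. Define
$$T'(x,\upsilon)=\max\{T(nx,\upsilon),\,nx_1-1,\dots,nx_n-1\},$$
$$K=\{x\in[0,1]^n:T'(x,\upsilon)\ge0\text{ for some }\upsilon\in[0,1]^r\}.$$

If the sentence is false, then $K=[0,1]^n$. If it is true, its witnesses form a nonempty relatively open subset of $[0,1]^n$, because $T$ is continuous and $[0,1]^r$ is compact. So there is a witness $\xi\in[0,1)^n$, and $\xi/n\in D_n\setminus K$.

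*Equations.* We describe $K$ by equations in nonnegative variables $w_1,\dots,w_N$, the first $n$ of which represent $x$.

- Each coordinate of $x$ and $\upsilon$ gets a variable, a slack variable, and an equation saying that the two sum to one.
- Each node of the expression tree of $T'$ gets a value $v$, written as a difference of two fresh variables.
- Leaves and arithmetic nodes get their defining equations.
- A node $v=\max(v_1,v_2)$ gets $v=v_1+\rho$, $v=v_2+\rho'$ and $\rho\rho'=0$, with fresh $\rho,\rho'$. Minimum nodes are treated likewise, with minus signs.
- The value of the root is set equal to a fresh variable, which forces it to be nonnegative.

All these equations $g_j(w)=0$ are multi-affine of degree at most two. Every nonnegative solution has $(w_1,\dots,w_n)\in K$. Conversely, each $x\in K$ extends to a solution in $[0,B]^N$. Here $B$ is an efficiently computable integer with polynomially many bits, since $T'$ is a formula evaluated on a unit cube.

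*The polynomial.* Set $M=2NB$. For $y'\in[0,1]^N$, define
$$P(y')=\sum_jg_j(My')^2,\qquad A(x,y')=\sum_{i\le n}(x_i-My_i')^2+P(y').$$
If $A(x,y')=0$, then $x\in K$. If $x\in K$, then $A(x,\cdot)$ has a zero whose coordinates sum to at most $\frac12$.

Let $\gamma=\max_{x\in D_n}\min_{y'\in[0,1]^N}A(x,y')$. By Lemma 4, we can compute a polynomially bounded $k\ge1$ such that $\gamma>0$ implies $\gamma>2^{-2^k}$. Let $y=(y',z)$, ordered so that $y_m=z_k$, and put
$$H(y)=P(y')+E_k(z)-\tfrac18z_k^2 .$$

The degree bounds are immediate, and (a) follows from Lemma 6. If the sentence is true, then $\gamma>0$, and a maximizing $x$ gives $F\ge\gamma+\theta_k(\frac18)>0$ for all $y$. This is (b).

If the sentence is false, then every $x\in[0,1]^n$ lies in $K$. Combine the zero of $A(x,\cdot)$ above with the zero of $E_k$. The resulting point lies in $D_m$ and has $F=-d_k^2/8<0$. This is (c). ∎

### B.2 On Equilibrium Existence

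**Proof of Theorem 1.** Membership is due to Tewolde et al. [2024] and Gimbert et al. [2020]. For hardness, take $F$ from Proposition 7. For each restriction we build a game with $\overline U=0$, in which $\underline U=0$ if the sentence is true and $\underline U<0$ if it is false. Lemma 1 then gives both claims.

*First restriction.* P1 chooses $x\in D_n$. P2 has one infoset with $m+2$ actions, played with probabilities
$$y_1,\ \dots,\ y_m,\quad t-\textstyle\sum_iy_i,\quad1-t.$$
We call the last action *exit*. The utility is
$$V(x;y,t)=\sum_{i\le n}(tx_i-My_i)^2+t^4H(y/t).\tag{1}$$
This is a polynomial of total degree four and of degree two in $x$, so Lemma 2(2) applies. If $t=0$, then $y=0$ and $V=0$. If $t>0$, then $\bar y=y/t\in D_m$, and
$$V=t^2\sum_{i\le n}(x_i-M\bar y_i)^2+t^4H(\bar y)\ \ge\ t^4F(x,\bar y),\tag{2}$$
with equality at $t=1$.

Exiting shows $\overline V\le0$. Against any strategy with $t>0$, one of the points $x=0$ and $x=(1,0,\dots,0)$ has $|x_1-M\bar y_1|\ge\frac12$. By (a), it earns at least $t^2/4-t^4/4\ge0$. Hence $\overline V=0$.

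If the sentence is true, (b) and (2) give $\underline V=0$. If it is false, (c) gives every $x$ a reply with $t=1$ and negative value. The max-min value is attained, so $\underline V<0$.

*Second restriction.* P1 chooses $x,x'\in[0,1]^n$, and P2 chooses $y\in[0,1]^m$ and $t\in[0,1]$. Let
$$U=t\Big[\sum_{i\le n}(x_i-My_i)(x_i'-My_i)+H(y)\Big]=t\Big[F\big(\tfrac{x+x'}2,y\big)-\tfrac14\|x-x'\|_2^2\Big].$$
This is multi-affine in P1's variables and has degree at most two in each of P2's. So Lemma 2(1) gives a game of the required kind.

The same two replies, played with $x'=x$, show that $\overline U=0$. If the sentence is true, playing the point from (b) as both $x$ and $x'$ guarantees zero. If it is false, applying (c) to $(x+x')/2$ shows that $\underline U<0$. ∎

### B.3 On Games without Absentmindedness

We use a rescaled form of the forgetful shoot-out [Wichardt 2008; Tewolde et al. 2024]. On $[0,1]^3$, let
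$$G(s,s',a)=ass'+(1-a)(1-s)(1-s')-\tfrac14 .$$
The product of $ss'$ and $(1-s)(1-s')$ is at most $\frac1{16}$, and both equal $\frac14$ at $s=s'=\frac12$. Also $\max_{s,s'}G=\max(a,1-a)-\frac14$. Therefore
$$\max_{s,s'}\min_aG=0,\qquad\min_a\max_{s,s'}G=\tfrac14.\tag{3}$$

**Proof of Theorem 2.** *Membership.* Scale all payoffs into $[0,1]$, and let $Z$ be the set of leaves. For a profile $\mu$ and a leaf $z$, let $r^i_z(\mu)$ be the product of the probabilities on the path to $z$ that do not belong to player $i$. For a pure strategy $\pi$ of player $i$, let $Z(\pi)$ be the set of leaves consistent with $\pi$. Define the polytope
$$Q_i=\Big\{(r,v)\in[0,1]^{Z}\times[0,1]:\sum_{z\in Z(\pi)}u^{(i)}(z)\,r_z\le v\text{ for all pure }\pi\Big\}.$$

Without absentmindedness, utility is affine in the distribution at each infoset, so pure deviations suffice. Thus $\mu$ is a Nash equilibrium exactly when $(r^i(\mu),U^{(i)}(\mu))\in Q_i$ for all $i$.

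By Cramer's rule, the vertices of $Q_i$ have polynomial bit length. By Carathéodory's theorem, each point of $Q_i$ is a convex combination of $|Z|+2$ vertices. So let the discrete witness list $|Z|+2$ rational points for each player $i$. Checking that they lie in $Q_i$ is in $\mathsf{coNP}$. Checking that some $\mu$ puts every $(r^i(\mu),U^{(i)}(\mu))$ in the convex hull of the corresponding list is in $\exists\mathbb R$.

*Hardness.* Let $L$ be defined by $A$ and $B$, and fix an input $w$. Let $b(w,u)$ be the instance of Lemma 5 that expresses $(w,u)\in A$, padded to a number of variables independent of $u$.

Write $c=(u,b)$. The condition "$b=b(w,u)$ and $(w,u)\in B$" is in $\mathsf{coNP}$. By the Cook–Levin theorem, it is equivalent to $\forall v\,\psi(c,v)$ for a 3-DNF formula $\psi$ computable from $w$. Let $g(c,v)$ be the multi-affine polynomial that counts the satisfied terms of $\psi$ and subtracts one.

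P1 controls $c$, a copy $c'$, and $x$, all in unit cubes. P2 controls $v$ in a unit cube, and a distribution $\lambda$ on the list $(p_j)$ of polynomials
$$\pm(c_i-c_i'),\qquad\pm c_i(1-c_i'),\qquad\pm b_eq_e(x),\qquad g(c,v).$$
Put $W=\sum_j\lambda_jp_j$. P1 guarantees $W\ge0$ exactly when $c=c'$ is Boolean, $x$ solves $b$, and $\forall v\,\psi(c,v)$ holds. Hence $\underline W\ge0$ if and only if $w\in L$.

Let $R\ge\max|W|$ be the sum of the absolute values of the coefficients of $W$. Give P1 fresh variables $s,s'$ and P2 fresh variables $a,t$. Define
$$U=t\,\big(W+4R\,G(s,s',a)\big).$$
No infoset is absentminded. The two summands in the bracket use disjoint variables. By (3), the bracket has max-min value $\underline W$ and min-max value $\overline W+R\ge0$. So $\overline U=0$ and $\underline U=\min(0,\underline W)$, and Lemma 1 finishes the proof. ∎

### B.4 On One Player with Perfect Recall

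Scale the payoffs into $[0,1]$. We use the sequence form for P1 [von Stengel 1996]. Her strategies correspond to the points $x$ of a polytope $X\subset\mathbb R^d$, and $U=\langle x,c(y)\rangle$. Here $y\in Y$ is P2's behavioral strategy. The entries of $c(y)$ are explicit polynomials, which on $Y$ are nonnegative and sum to at most $|Z|$.

Let $\beta(c)=\max_{x\in X}\langle x,c\rangle$. By the minimax theorem,
$$\overline U=\min_{y\in Y}\beta(c(y)),\qquad\underline U=\min_{c\in\operatorname{conv}c(Y)}\beta(c).\tag{4}$$
In the second minimum, convex combinations of $d+1$ points suffice.

For a sequence $\sigma$ of P1, let $\mathcal I(\sigma)$ be the set of her infosets that immediately follow $\sigma$. By backward induction, $\beta(c)\le\alpha$ if and only if there are numbers $v_I\in[0,|Z|]$ with
$$v_I\ge c_{Ia}+\sum_{J\in\mathcal I(Ia)}v_J\quad\text{for all }I,a,\qquad\alpha\ge c_\emptyset+\sum_{J\in\mathcal I(\emptyset)}v_J.\tag{5}$$

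**Proof of Theorem 3(1).** After negating utilities, COMPARE asks whether $f^*\le g^*$, where $f^*$ and $g^*$ are the minima of two polynomials over products of simplices. This is equivalent both to $\exists y\forall y'\,f(y)\le g(y')$ and to $\forall y'\exists y\,f(y)\le g(y')$. So COMPARE lies in $\exists\forall\mathbb R\cap\forall\exists\mathbb R$.

*From COMPARE to equilibrium existence.* Give P1 a single variable $a$, and give all other variables to P2 in
$$U=(1-t)f+t\big(g+\tfrac14-G(s,s',a)\big).$$
P1 has perfect recall. By (3), $\underline U=\min(f^*,g^*)$ and $\overline U=\min(f^*,g^*+\frac14)$. These agree exactly when $f^*\le g^*$.

*From equilibrium existence to COMPARE.* By Lemma 4, choose a polynomially bounded $\ell$ such that $\overline U-\underline U$ is either zero or larger than $\delta=2^{-2^\ell}$. Put
$$\alpha_1=\overline U/2,\qquad\alpha_2=(\underline U+\delta)/2.$$
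These are distinct numbers in $[0,1]$. An equilibrium exists if and only if $\alpha_1<\alpha_2$.

The number $\delta$ is defined by $\ell$ squaring equations, starting from $\frac12$. So by (4) and (5), each $\alpha_i$ is the least value of one variable subject to polynomially many explicit equations and weak inequalities, in bounded nonnegative variables. Add slack variables, rescale the auxiliary variables to $[0,1]$, and sum the squares of the equations. This gives polynomials $P_i\ge0$ on unit cubes with
$$\alpha_i=\min\{w_1:P_i(w)=0\}.$$

Let $\rho_i=\min\{P_i(w):w_1\le\alpha_{3-i}\}$. By Lemma 4, choose a polynomially bounded $k$ such that any positive $\rho_i$ exceeds $2^{-2^k}$. Define
$$f_i(w,z)=P_i(w)+E_k(z)-\frac{2-w_1}{16}\,z_k^2 .$$
Minimizing over $z$ leaves $P_i(w)+\vartheta(w_1)$, where $\vartheta(\tau)=\theta_k\big((2-\tau)/16\big)$. By Lemma 6, $\vartheta$ is strictly increasing on $[0,1]$, with values in $(-2^{-2^k},0)$.

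Suppose $\alpha_i>\alpha_j$. Then $\rho_i>0$, and $\min f_j\le\vartheta(\alpha_j)<0$. For $f_i$ there are two cases.

- If $w_1\le\alpha_j$, then $f_i(w,z)\ge\rho_i+\vartheta(w_1)>0$.
- If $w_1>\alpha_j$, then $f_i(w,z)\ge\vartheta(w_1)>\vartheta(\alpha_j)$.

The minimum of $f_i$ is attained, so $\min f_i>\min f_j$. Hence an equilibrium exists if and only if $\min f_1\le\min f_2$. By Lemma 2(1), this is an instance of COMPARE. ∎

**Proof of Theorem 3(2).** *Membership.* If P2 has no absentmindedness, then $\operatorname{conv}c(Y)$ is the convex hull of the vectors $c(\pi)$ for pure $\pi$. Thus $\underline U$ is the value of a linear program in polynomially many variables, each of whose constraints has polynomial bit length. So $\underline U$ is a rational number of polynomial bit length.

The question whether $\underline U\le\alpha$ is in $\mathsf{NP}$: guess $d+1$ pure strategies, and solve (5) for the convex weights and the $v_I$. Binary search and rational reconstruction therefore compute $\underline U$ in $\mathsf{FP}^{\mathsf{NP}}$. Once this number is known, $\overline U\le\underline U$ is an existential sentence, by (4) and (5).

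*Hardness.* Let a clocked machine map $w$ to an instance $b(w)$ of Lemma 5, using exactly $p$ SAT queries. We follow Krentel [1988]. Construct a 3-CNF formula in variables $c$, which include answer bits $a_1,\dots,a_p$ and output bits $b$. Its satisfying assignments describe a run of the machine with these answers, together with a witness for each answer "yes".

Among these runs, the true one has the lexicographically largest answer string. Indeed, at its first wrong answer, any other run must say "no" where the truth is "yes". Consider the multi-affine polynomial
$$g(c)=2^p\cdot\#\{\text{violated clauses}\}-\sum_{i=1}^p2^{p-i}a_i,$$
and let $g^*$ be its minimum on the cube. Every Boolean minimizer has $b=b(w)$. So does every minimizer in the cube, since independent rounding preserves the expected value and hence produces only Boolean minimizers.

P2 controls $c,x,s,s'$ in unit cubes. P1 moves once, choosing a distribution $\lambda$ on the list $(p_j)$ of polynomials
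$$\pm(s-\tfrac12),\qquad\pm(s'-\tfrac12),\qquad\pm ss'\,b_eq_e(x).$$
Let $U=g(c)+\sum_j\lambda_jp_j$. Then P1 has perfect recall and P2 has no absentmindedness.

The uniform $\lambda$ guarantees $g^*$. Against any $\lambda$, take $c$ minimizing $g$. The two replies $(s,s')=(1,0)$ and $(0,1)$ then have average value $g^*$. So $\underline U=g^*$.

On the other hand, $\overline U=\min\big(g+\max_j|p_j|\big)$. This equals $g^*$ exactly when all $p_j$ can vanish while $c$ minimizes $g$. That happens exactly when $b(w)$ is solvable. ∎

## C On Section 4

**Proof of Theorem 4.** Membership is due to Tewolde et al. [2024]. The first restriction follows from Theorem 1, because the two concepts coincide when each player has one infoset.

For the second, take $V$ from (1), and give both of its infosets to P2. Split the action with probability $y_m$ into two actions with probabilities $s_0$ and $s_1$, so that $y_m=s_0+s_1$. P1 chooses $a\in[0,1]$. Let
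$$U=V(x;y,t)+J,\qquad J=\tfrac12(s_0+s_1)^2-as_1^2-(1-a)s_0^2 .$$
By Lemma 2(1), the game has the required form.

Suppose the sentence is true. Let P2 play the point $x$ from (b) at his first infoset and exit at his second, and let $a=\frac12$. The utility is zero, and changing $x$ or $a$ does not affect it. Any deviation at the second infoset has $V\ge0$ by (2), and $J=s_0s_1\ge0$. So this is an EDT equilibrium.

Suppose the sentence is false, and assume that there is an EDT equilibrium. By (c), P2 can deviate at his second infoset to make $V<0$. In doing so he can put all of $y_m$ on one of the two split actions, so that
$$J=y_m^2\big(\tfrac12-\max(a,1-a)\big)\le0.$$
Hence the equilibrium has $U<0$. If it had $y_m=0$, then $J=0$, and $V\ge0$ by (a). So $y_m>0$.

Now hold everything fixed except $a$ and the split $s=s_1/y_m$. Then $V$ is constant, and $J=y_m^2\big(\frac12+\Omega(s,a)\big)$. Changing $s$ or $a$ is a deviation at a single infoset. So $(s,a)$ is an equilibrium of the running example, which has none. ∎

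**Proof of Theorem 5.** *Membership.* Guess a real profile $\mu$. At each infoset $I$, the gain from deviating to $\alpha\in\Delta(A_I)$ is a polynomial in a constant number of variables. Its degree is at most the depth of the tree, so its coefficients can be computed from $\mu$ with polynomially many arithmetic operations.

In a constant number of variables, the algorithm of Renegar [1992] decides whether this polynomial is nonpositive on the simplex, using polynomially many arithmetic operations and comparisons on its real coefficients. We thus have a polynomial-time real verification algorithm. Every problem with such an algorithm lies in $\exists\mathbb R$ [Erickson et al. 2020].

*Hardness.* Given an instance $b$ of Lemma 5, put $P(x)=\sum_eb_eq_e(x)^2$ and
$$U=P(x)\big(2+\Omega(s,a)\big).$$
P1 controls $a$, and P2 controls $x$ and $s$. Every variable has degree at most two, $a$ has degree one, and $U\ge0$.

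If $P(x)=0$, then $U$ is at its global minimum and does not depend on $s$ or $a$. This gives an EDT equilibrium. If $P$ has no zero, then in any EDT equilibrium the pair $(s,a)$ would be an equilibrium of the running example, which is impossible. ∎

**Proof of Theorem 6.** It is $\Sigma_2^{\mathsf P}$-complete to decide $\exists u\in\{0,1\}^n\,\forall v\,\neg\psi(u,v)$ for a 3-CNF formula $\psi$ [Stockmeyer 1976]. We may assume that $n\ge2$, and that $\psi$ has $k\ge2$ clauses, one of which is $u_1\vee\neg u_1$.

Form a graph on the occurrences of literals. Join two occurrences if they lie in the same clause or are complementary. Let $Q$ be the identity plus the adjacency matrix.

By the Motzkin–Straus theorem, a nonnegative vector $y$ supported on a subgraph with independence number $\alpha$ satisfies $y^\top Qy\ge(\sum_oy_o)^2/\alpha$. Suppose a distribution $y$ has mass $\beta$ on a set $O$ whose removal leaves independence number at most $k-1$. Since $Q$ is entrywise nonnegative,
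$$y^\top Qy\ge\frac{(1-\beta)^2}{k-1}\ge\frac1{k-1}-2\beta.\tag{6}$$

Let $x$ be a distribution on the $2n$ literals of $u$, and let $y$ be a distribution on occurrences. Write $\ell(o)$ for the literal at $o$. Define
$$W(x,y)=y^\top Qy-\frac1{k-1}+2n^2\Big(\sum_oy_o\,x_{\neg\ell(o)}^2-\sum_{i=1}^nx_{u_i}x_{\neg u_i}\Big),$$
where $o$ ranges over the occurrences of literals of $u$. We make three observations.

1. *Every $y$ has a reply with $W\ge0$.* Let $O$ be the clause $u_1\vee\neg u_1$. Put all of $x$ on the negation of the literal that has more $y$-mass in this clause. The last term of $W$ is then at least $n^2\beta\ge2\beta$, and (6) applies.

2. *If $u$ is a witness, P1 can guarantee $W\ge0$.* Let $x$ be uniform on the $n$ literals that $u$ makes true. Let $O$ be the occurrences of the literals that $u$ makes false. An independent set of size $k$ outside $O$ would yield a $v$ with $\psi(u,v)$, so (6) applies. The last term of $W$ equals $2\beta$.

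3. *If there is no witness, every $x$ has a reply with $W\le-1/k^2$.* Choose $u$ to make a literal of larger $x$-mass true in each complementary pair, and choose $v$ with $\psi(u,v)$. Let $y$ be uniform on one true occurrence per clause. These occurrences are independent, so $y^\top Qy=1/k$. Moreover,
$$\sum_oy_o\,x_{\neg\ell(o)}^2\le\max_i\min(x_{u_i},x_{\neg u_i})^2\le\sum_ix_{u_i}x_{\neg u_i}.$$
Hence $W\le\frac1k-\frac1{k-1}\le-1/k^2$.

Add an exit action to P2's infoset, and let $t=\sum_oy_o$ be the probability of not exiting. Put $U=t^2W(x,y/t)$. This polynomial has degree two in each player's variables, so Lemma 2(2) gives the required game.

By the first observation, $\overline U=0$. By the other two, $\underline U=0$ if a witness exists, and $\underline U\le-1/k^2$ otherwise. By Lemma 1, the game has an exact equilibrium in the first case and no $1/(3k^2)$-equilibrium in the second. Nash and EDT equilibria coincide here. All payoffs are polynomially bounded, so the precision remains inverse-polynomial after they are scaled into $[0,1]$. ∎
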